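# The Dirichlet problem and Wiener's criterion for complex elliptic operators and systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and ter Elst solved the classical Dirichlet problem on Wiener regular sets for scalar operators with real leading coefficients, real drift and bounded lower-order terms. We extend their theorem to systems with complex, unbounded lower-order terms and complex leading coefficients. The leading coefficients must approach real scalar ones at the boundary at a square-Dini rate, and this rate is optimal. For Lipschitz data, Wiener's criterion holds for all small complex $L^\infty$ perturbations of real operators. For scalar equations in the plane it holds whenever the sector angle of the coefficients is less than $\pi/4$, and it can fail at $\pi/4$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For $\mathbb C^m$-valued functions consider
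$$\mathcal Lu=-\sum_{k,l}\partial_k(A_{kl}\partial_lu)-\sum_k\partial_k(b_ku)+\sum_kc_k\partial_ku+c_0u .$$
The coefficients are measurable complex $m\times m$ matrices. We assume throughout that $b=(b_k)$ and $\mathbf c=(c_k)$ lie in $L^p(\Omega)$, that $c_0\in L^{p/2}(\Omega)$, where $d<p<\infty$, and that
$$\operatorname{Re}\langle A\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad(\xi\in(\mathbb C^m)^d) \tag{1}$$
with $\lambda>0$. The symbol $A^0$ always denotes a *real scalar* coefficient satisfying (1). This means $A^0_{kl}=a_{kl}I_m$, where $a=(a_{kl})$ is real and measurable, but not necessarily symmetric.

A *solution* is a function $u\in H^1_{\rm loc}(\Omega)$ with $\mathcal Lu=0$. It is *classical* if $u\in C(\overline\Omega)$. As in [AE], we use the spectral condition

**(U)** $\mathcal L:H^1_0(\Omega)\to H^{-1}(\Omega)$ is injective.

The lower-order part is compact, so (U) makes this map invertible. Hence for $\Phi\in H^1(\Omega)\cap C(\overline\Omega)$ there is a unique solution $u_\Phi\in\Phi+H_0^1(\Omega)$.

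Put $\gamma_y(r)=r^{2-d}\operatorname{cap}(\overline B_r(y)\setminus\Omega,B_{2r}(y))$. A point $y\in\partial\Omega$ is *Wiener regular* if $\int_0^1\gamma_y(r)\,dr/r=\infty$. The set $\Omega$ is Wiener regular if all its boundary points are.

### Previous results

Littman, Stampacchia and Weinberger [LSW] proved Wiener's criterion for real scalar operators. Stampacchia [S] added real lower-order terms under a sign condition.

Arendt and ter Elst [AE, Theorem 1.1] replaced the sign condition by (U). They proved that the classical Dirichlet problem is well posed on Wiener regular sets if $m=1$, all coefficients are bounded, and $A$ and $\mathbf c$ are real. For the same operators, Arendt, ter Elst and Sauter [AES] constructed a bounded solution operator on every bounded open set, and identified its regular points with the Wiener regular ones. They ask whether $\mathbf c$ may be bounded and complex [AES, Remark 1.7].

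The results I know for complex leading coefficients require more of the domain. Boundary Hölder estimates survive small complex perturbations when the complement is uniformly fat [BCE]. An Agmon–Miranda maximum principle is known in the half-space for a class of such perturbations [HZ]. For systems on arbitrary open sets, Luo and Maz'ya [LM] proved that Wiener's condition is sufficient for the three-dimensional Lamé system, for a range of constant elastic moduli.

### New results

Write $(f)_B$ for the mean of $f$ over $B$. For concentric balls $B_r=B_r(y)$ put
$$E(u,r)=r\,(|\nabla u|^2)_{B_r}^{1/2},\qquad N(u,r)=(|u|^2)_{B_r}^{1/2}+E(u,r).$$
We write $E(u;y,r)$ when the centre matters. We say that $A$ has property **(H)** in an open set if there are $C,\alpha>0$ such that
$$E(h,r)\le C(r/R)^\alpha E(h,R)\qquad(r\le R)$$
for all balls $B_R$ in that set and all $h\in H^1(B_R)$ with $\operatorname{div}A\nabla h=0$. Consider the following two conditions.

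**(I)** Every point of $\Omega$ has a neighbourhood in which $A$ has (H).

**(D)** $|A-A^0|\le\omega(\delta)$ for some $A^0$ and some nondecreasing $\omega$ with $\int_0^1\omega(t)^2\,dt/t<\infty$.

Condition (I) is automatic if $d=2$ or if $A$ is uniformly close to some $A^0$. An interior condition is needed for $d\ge3$, since solutions can be discontinuous inside $\Omega$ [F]. Both conditions hold when $A=A^0$.

**Theorem 1.** *Let $\Omega$ be any bounded open set and assume (U), (I) and (D).*

1. *There is a unique bounded linear map $P:C(\partial\Omega)\to C_b(\Omega)$ with $P(\Phi|_{\partial\Omega})=u_\Phi$ for all $\Phi\in H^1(\Omega)\cap C(\overline\Omega)$. Each $P\varphi$ is a solution, and every classical solution $u$ equals $P(u|_{\partial\Omega})$.*
2. *A point $x_0\in\partial\Omega$ satisfies $\lim_{x\to x_0}P\varphi(x)=\varphi(x_0)$ for all $\varphi$ if and only if it is Wiener regular.*
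3. *Let $\Omega$ be Wiener regular. For all $\varphi\in C(\partial\Omega)$, $f_0\in L^{p/2}$ and $f=(f_1,\dots,f_d)\in L^p$ there is a unique $u\in C(\overline\Omega)\cap H^1_{\rm loc}(\Omega)$ with $\mathcal Lu=f_0+\operatorname{div}f$ and $u|_{\partial\Omega}=\varphi$. Moreover,*
$$\|u\|_\infty\le C(\|\varphi\|_\infty+\|f_0\|_{p/2}+\|f\|_p).$$

The case $m=1$, $A=A^0$ already contains the main theorem of [AE]. It also answers the question of [AES] for their existence theorem and their characterisation of regular points.

For Lipschitz data no decay of $A-A^0$ is needed. Call $A$ *admissible* on a set if one of the following holds there:

- **(a)** $|A-A^0|\le\varepsilon_0$ for some $A^0$. Here $\varepsilon_0=\varepsilon_0(d,m,\lambda,\Lambda)>0$ is fixed in Proposition 5 and does not depend on $\Omega$.
- **(b)** $d=2$, $m=1$, and $|\arg\langle A\xi,\xi\rangle|\le\theta$ for all $\xi\ne0$, with a constant $\theta<\pi/4$.

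**Theorem 2.** *Assume (U), let $x_0\in\partial\Omega$, and let $A$ be admissible on $\Omega\cap B_{R_0}(x_0)$, where $0<R_0\le1$. Then $\lim_{x\to x_0}u_\Phi(x)=\Phi(x_0)$ for all Lipschitz $\Phi$ if and only if $x_0$ is Wiener regular. Moreover, for $x\in\Omega$ and $2|x-x_0|\le s\le R_0$,*
$$|u_\Phi(x)-\Phi(x)|\le C\|\Phi\|_{W^{1,\infty}(\mathbb R^d)}\Big(s^{1-d/p}+\exp\Big(-c\int_{|x-x_0|}^s\gamma_{x_0}(t)\frac{dt}t\Big)\Big). \tag{2}$$

The angle $\pi/4$ and the square-Dini condition are both sharp.

**Theorem 3.** *Let $d=2$, $m=1$ and $\mathcal L=-\operatorname{div}A\nabla$.*

1. *For each $\theta\in[\pi/4,\pi/2)$ there are a Wiener regular $\Omega$, a coefficient $A$ with values $e^{\pm i\theta}I$, and a smooth $\Phi$, such that $u_\Phi$ does not attain its boundary values continuously. If $\theta>\pi/4$, then $u_\Phi$ is unbounded.*
2. *Let $\omega>0$ be nondecreasing on $(0,1]$, with $\omega(t)/\sqrt t$ nonincreasing and $\int_0^1\omega^2\,dt/t=\infty$. On the unit disc there is a smooth $A$ with $|A-I|\le\min(\omega(\delta),\frac12)$ for which no estimate $\|u\|_\infty\le C\|u\|_{C(\partial\Omega)}$ holds for classical solutions. The classical Dirichlet problem is then not uniquely solvable for all continuous data.*

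**Method.** Theorem 2 uses Maz'ya's idea of weighted positivity [M1, LM], which we establish for measurable coefficients. The main observation is that the skew-Hermitian part of the flux of the Green matrix is divergence free, even across the pole. It therefore contributes only a quadratic form in $\nabla u$. Our $\varepsilon_0$ is not explicit, so we do not recover the numerical range of moduli in [LM].

Theorem 1 also needs a logarithmic bound for $\int|\nabla g|^2/g$, where $g$ is a real Green function of an arbitrary open set. Square-Dini conditions and Riesz products are familiar from the study of real elliptic measure [FJK, CFK]. Those works suggested (D) and Theorem 3(2).

## 2. Standard facts

Functions in $H^1_0$ are extended by zero. We write $\mathfrak a(u,v)=\int\langle A\nabla u,\nabla v\rangle$, which is linear in $u$. If $A$ is admissible on $\Omega\cap B$ and we work in $B$, we replace $A$ and $A^0$ by $\lambda I$ outside $\Omega\cap B$. Then $A$ is admissible on $\mathbb R^d$.

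For real scalar operators we use the maximum principles, local and global sup bounds, and Harnack's inequality [GT, Chapter 8]. We also use the following facts.

**(F1)** There is $\varepsilon_1=\varepsilon_1(d,m,\lambda,\Lambda)\in(0,\lambda/2]$ such that $A$ and $A^*$ have (H), with uniform constants, if $d=2$ or $|A-A^0|\le\varepsilon_1$.

For $d=2$ this is hole filling. The other case is Auscher's perturbation argument [A]. Comparison with an $A^0$-solution and De Giorgi's theorem give $E(h,r)\le C[(r/R)^{\alpha_0}+\varepsilon_1(R/r)^{d/2}]E(h,R)$, and one iterates.

**(F2)** Under (H), after decreasing $\alpha$, Campanato's iteration gives
$$E(u,r)\le C(r/R)^\alpha\big(E(u,R)+R^2\|\operatorname{div}A\nabla u\|_{L^\infty(B_R)}\big).$$
Locally uniform power decay of $E$ gives the corresponding Hölder estimate (Morrey's lemma). See [G, Chapter III].

**(F3)** Poincaré's inequality gives $|(u)_{B_r}-(u)_{B_{2r}}|\le CE(u,2r)$. For $h\in H^1_0(\Omega)$, Maz'ya's capacitary Poincaré inequality [M2, Chapter 14] and the bound $\gamma_y\le C$ give
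$$\gamma_y(r)N(h,r)^2\le CE(h,r)^2 .$$

**(F4)** If $\mathcal Lu=0$ in $B_R\subset\Omega$ and $R\le1$, then $N(u,R/2)^2\le C(|u|^2)_{B_R}$ (Caccioppoli's inequality). The constant depends on the coefficients only through (1) and upper bounds for their norms.

## 3. A weighted inequality

In this section $A$ is defined on $\mathbb R^d$, and balls are centred at $0$ unless stated otherwise. Fix $\rho=2^{-J}$ with $J\ge1$. **All constants are independent of $\rho$.** Put
$$r_x=\max(|x|,\rho),\qquad w(x)=\int_{r_x}^4s^{1-d}ds,\qquad \mathcal D=\{\rho,2\rho,4\rho,\dots,4\},$$
and let $S_r=\{x:r/2<r_x\le r\}$ for $r\in\mathcal D$. Thus $S_\rho=\overline B_\rho$, and the other $S_r$ are annuli. On $B_2$ the weight $w(x)$ is comparable to $\sum_{r\in\mathcal D,\,r\ge r_x}r^{2-d}$. Hence
$$\sum_{r\in\mathcal D,\ r\le R}E(v,r)^2\le C\int_{B_R}w|\nabla v|^2\qquad(R=1,2). \tag{3}$$

Define the averaged Green matrix $G\in H^1_0(B_4;\mathbb C^{m\times m})$ by
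$$\mathfrak a(h,Ge)=\langle (h)_{B_\rho},e\rangle\qquad(h\in H^1_0(B_4),\ e\in\mathbb C^m). \tag{4}$$
Its flux $F_l=\sum_kA_{kl}^*\partial_kG$ satisfies $-\sum_l\partial_lF_l=|B_\rho|^{-1}1_{B_\rho}I$. The following estimates are of a standard kind (compare [HK]). We give a proof that covers all $d\ge2$.

**Lemma 4.** *If $A$ and $A^*$ have (H) in $\mathbb R^d$, then $G$ is continuous in $B_4$ and, for $r\in\mathcal D$:*

- **(G1)** $\|\nabla G\|_{L^2(S_r)}\le Cr^{1-d/2}$.
- **(G2)** $E(G;x,s)\le C(s/r_x)^\alpha r_x^{2-d}$ *for $|x|\le3$ and $s\le r_x/4$.*
- **(G3)** $\operatorname{osc}_{\overline S_r}G\le Cr^{2-d}$ *for $r\le2$, and $|G|\le Cw$ on $B_2$.*
- **(G4)** $\||v|\nabla G\|_{L^2(S_r)}\le Cr^{1-d/2}N(v,2r)$ *for $r\le1$ and $v\in H^1(B_{2r})$.*
- **(G5)** $\int_{B_4\setminus B_{2r_x}}|\nabla G|^2\ge cw(x)$ *for $|x|\le1$.*

*In particular, multiplication by $G$ is bounded on $H^1_0(U)$ for every open $U\subset B_1$.*

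*Proof.* Let $G^s$ be defined by (4) with $s$ in place of $\rho$. Put $H^4=G^4$, and $H^s=G^s-G^{2s}$ for $s\le2$. Then $G=\sum_{s\in\mathcal D}H^s$. We have $|\operatorname{div}A^*\nabla H^s|\le Cs^{-d}$, and Poincaré's inequality gives $\|\nabla H^s\|_2\le Cs^{1-d/2}$. We claim that
$$\|\nabla H^s\|_{L^2(S_r)}\le C\min(r/s,s/r)^\alpha r^{1-d/2}.$$
For $r\le s$ this follows from (F2), and for $r=2s$ from the energy bound. Let $r\ge4s$. Take $f\in L^2$ supported in $S_r$, and let $h\in H_0^1(B_4)$ solve $\mathfrak a(h,\cdot)=\int\langle f,\nabla\cdot\rangle$. Then $\operatorname{div}A\nabla h=0$ in $B_{r/2}$, so for $|e|=1$
$$\Big|\int\langle f,\nabla H^se\rangle\Big|\le|(h)_{B_s}-(h)_{B_{2s}}|\le CE(h,2s)\le C(s/r)^\alpha r^{1-d/2}\|f\|_2 .$$
This proves the claim. Summing over $s$ gives (G1).

On $B_{r_x/4}(x)$ the source of $G$ is bounded by $Cr_x^{-d}$. So (G1) and (F2) give (G2), and Morrey's lemma gives the oscillation bound. By (G1) and Poincaré's inequality, $\|G\|_{L^2(B_4\setminus B_1)}\le C$. Summing oscillations now gives $|G|\le Cw$.

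For (G4) we may assume that $v$ is smooth. Let $\zeta=1$ on $S_r$ be a cutoff supported in $S_r$ and the adjacent shells, with $|\nabla\zeta|\le C/r$. Put $\psi=\zeta|v|$ and fix $x\in S_r$. Testing (4) with $\psi^2(G-G(x))e$ and using (G3) gives
$$\int\psi^2|\nabla G|^2\le Cr^{4-2d}\int(|\nabla\psi|^2+r^{-2}\psi^2)\le Cr^{2-d}N(v,2r)^2.$$

For (G5), test (4) with $e$ times the harmonic capacitary potential of $\overline B_{2r_x}$ in $B_4$. This potential has energy at most $C/w(x)$, so Cauchy–Schwarz gives the result. ∎

**Proposition 5.** *There is $\varepsilon_0(d,m,\lambda,\Lambda)\in(0,\varepsilon_1/2]$ with the following property. If $A$ is admissible on $\mathbb R^d$, then*
$$\operatorname{Re}\mathfrak a\big(v,(G+\kappa)v\big)\ge\tfrac12(|v|^2)_{B_\rho}+c\int w|\nabla v|^2\qquad(v\in H^1_0(B_1)). \tag{5}$$
*The constants $\kappa\ge0$ and $c>0$ depend only on $d,m,\lambda,\Lambda$, and on $\theta$ in case (b).*

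*Proof.* We may assume $v\in C_c^\infty(B_1)$. Write $F_l=Y_l+Z_l$, with $Y_l$ Hermitian and $Z_l$ skew-Hermitian. The source of $G$ is Hermitian, so
$$-\sum_l\partial_lY_l=|B_\rho|^{-1}1_{B_\rho}I,\qquad\sum_l\partial_lZ_l=0\quad\text{in }B_4 .$$
Since $2\operatorname{Re}\langle\partial_lv,Y_lv\rangle=\operatorname{tr}(Y_l\partial_l(vv^*))$, we obtain
$$\operatorname{Re}\mathfrak a(v,Gv)=\tfrac12(|v|^2)_{B_\rho}+\operatorname{Re}\int\langle A\nabla v,G\nabla v\rangle+\operatorname{Re}\mathcal Z(v), \tag{6}$$
where $\mathcal Z(v)=\sum_l\int\langle\partial_lv,Z_lv\rangle$.

**Case (a).** The Green matrix of $A^0$ is $gI$ with $g\ge0$. We first show that $g\ge cw$ on $B_1$. Let $x\in B_1$ and $t=\max_{\partial B_{2r_x}}g$. By the maximum principle, $g\le t$ outside $B_{2r_x}$. Testing with $\min(g,t)$ and using (G5) gives $t\ge cw(x)$. Harnack's inequality on $\partial B_{2r_x}$ and the minimum principle give $g(x)\ge ct$.

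Next put $A_z=A^0+\bar z(A-A^0)$ for $|z|<\varepsilon_1/\varepsilon_0$. The corresponding Green matrices and fluxes are holomorphic in $z$, with values in $H^1_0$ and $L^2$ respectively. By (F1), Lemma 4 holds uniformly in $z$. At $z=0$ the flux is Hermitian. Schwarz's lemma therefore gives $|G-gI|\le C\varepsilon_0w$ on $B_2$, as well as
$$\int_{S_r}|Z|\le C\varepsilon_0r,\qquad s^{1-d}\int_{B_s(x)}|Z|\le C\varepsilon_0(s/r_x)^\alpha r_x^{2-d}\quad(|x|\le1,\ s\le r_x/4). \tag{7}$$

Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. Let $\Gamma$ be the fundamental solution of $\Delta$, and set
$$W_{kl}=\partial_k\Gamma*(\chi Z_l)-\partial_l\Gamma*(\chi Z_k).$$
For $x\in B_1$ split the convolutions at $|x-y|=r_x/4$. By (7),
$$|W(x)|\le C\varepsilon_0\Big(r_x^{2-d}+\sum_{r\in\mathcal D}r\max(r,r_x)^{1-d}\Big)\le C\varepsilon_0w(x).$$
Because $Z$ is divergence free,
$$\sum_k\partial_kW_{kl}=\chi Z_l-\partial_l\Gamma*(\nabla\chi\cdot Z),$$
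and the last term is bounded by $C\varepsilon_0$ on $B_1$. Because $W_{kl}=-W_{lk}$,
$$\sum_{k,l}\int\langle\partial_lv,(\partial_kW_{kl})v\rangle=-\sum_{k,l}\int\langle\partial_lv,W_{kl}\partial_kv\rangle .$$
Together with Poincaré's inequality this gives $|\mathcal Z(v)|\le C\varepsilon_0\int w|\nabla v|^2$. The last two terms of (6) thus add up to at least $(c-C\varepsilon_0)\int w|\nabla v|^2$. Choose $\varepsilon_0$ small and $\kappa=0$.

**Case (b).** Fix $x\in B_1$. Take $\zeta\in C_c^\infty(B_{2r_x})$ equal to $1$ on $B_{r_x}$, with $|\nabla\zeta|\le C/r_x$. Test (4) with $G+\zeta(G(x)-G)$. By (G1) and (G3),
$$G(x)=\int_{B_4\setminus B_{2r_x}}\langle A\nabla G,\nabla G\rangle+O(1).$$
The integral has argument in $[-\theta,\theta]$, and by (G5) its modulus is at least $cw(x)$. Therefore
$$\operatorname{Re}\langle A\xi,G(x)\xi\rangle\ge\big(c\cos(2\theta)\,w(x)-C\big)|\xi|^2. \tag{8}$$

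Write $Z=(-\partial_2\psi,\partial_1\psi)$ in $B_4$. Since $|\nabla\psi|\le\Lambda|\nabla G|$, (G2) gives $\operatorname{osc}_{\overline S_r}\psi\le C$ for $r\le1$. Let $\psi_0$ be the radial function that equals $\psi(r,0)$ on $\partial B_r$ for $r\in\mathcal D$, $r\le1$, is affine in $|x|$ between these circles, and is constant on $B_\rho$. Then $|\psi-\psi_0|\le C$ and $|\nabla\psi_0|\le C/|x|$ on $B_1$.

Integrating by parts as in case (a), we see that $\psi-\psi_0$ contributes at most $C\int|\nabla v|^2$ to $|\mathcal Z(v)|$. In polar coordinates, Wirtinger's inequality bounds the contribution of $\psi_0$ by
$$\int_0^1|\psi_0'(r)|\,\Big|\int_0^{2\pi}\bar v\,\partial_\phi v\,d\phi\Big|\,dr\le C\int_0^1\!\!\int_0^{2\pi}|\partial_\phi v|^2\,d\phi\,\frac{dr}r\le C\int|\nabla v|^2 .$$
Since $\cos2\theta>0$, (6) and (8) give (5) for large $\kappa$. ∎

## 4. Local estimates and sufficiency in Theorem 2

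Call $h$ a *null solution* in a ball $B$ if $h\in H^1_0(\Omega)$ and $\mathfrak a(h,v)=0$ for all $v\in H_0^1(\Omega\cap B)$.

**Proposition 6.** *Let $y\in\mathbb R^d$, let $A$ be admissible on $\Omega\cap B_R(y)$, and let $h$ be a null solution in $B_R(y)$. Then*
$$N(h,r)\le C\exp\Big(-c\int_r^R\gamma_y(s)\frac{ds}s\Big)N(h,R)\qquad(r\le R).$$

*Proof.* Rescale so that $y=0$ and $R=2$. Fix a real $\eta\in C_c^\infty(B_1)$ equal to $1$ near $\overline B_{1/2}$. We have
$$\mathfrak a(\eta h,v)-\mathfrak a(h,\eta v)=\int_{S_1}\big(\langle A(h\otimes\nabla\eta),\nabla v\rangle-\langle A\nabla h,v\otimes\nabla\eta\rangle\big). \tag{9}$$
Take $v=(G+\kappa)\eta h$. By Lemma 4, $\eta v\in H^1_0(\Omega\cap B_1)$ and $\|v\|_{H^1(S_1)}\le CN(h,2)$. Since $w\le C$ on $S_1$, (5) gives
$$(|h|^2)_{B_\rho}+\int_{B_1}w|\nabla h|^2\le CN(h,2)^2. \tag{10}$$
Here $\rho=2^{-J}$ is arbitrary. Using (3) and undoing the scaling, we get
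$$N(h,r)\le CN(h,R)\quad(r\le R),\qquad\int_0^RE(h,s)^2\frac{ds}s\le CN(h,R)^2 .$$
The first inequality also holds with any $s\in[r,R]$ in place of $R$. So (F3) gives
$$N(h,r)^2\int_r^R\gamma_y(s)\frac{ds}s\le C\int_r^R\gamma_y(s)N(h,s)^2\frac{ds}s\le C_1N(h,R)^2 .$$
Thus $N$ is at least halved across any interval of radii on which the Wiener integral equals $4C_1$. Iteration finishes the proof. ∎

We now add lower-order terms. For $0<\sigma\le1-d/p$ and $T\in H^{-1}(\Omega)$, let $[T]_\sigma$ be the least $K\in[0,\infty]$ such that
$$|T(v)|\le Kr^{d/2-1+\sigma}\|\nabla v\|_2\qquad(v\in H^1_0(\Omega\cap B_r(y)),\ y\in\mathbb R^d,\ r\le1).$$
A partition of unity gives $\|T\|_{H^{-1}}\le C[T]_\sigma$.

Let $1/q=1/2-1/p$. For such $v$, Sobolev's inequality gives $\|v\|_q\le Cr^{1-d/p}\|\nabla v\|_2$. It also gives $\|u\|_{L^q(B_r)}\le Cr^{d/q}N(u,r)$. By Hölder's inequality,
$$|(\mathcal Lu)(v)-\mathfrak a(u,v)|\le Cr^{d/2-1+\sigma}N(u,r)\|\nabla v\|_2 . \tag{11}$$
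In the same way,
$$[f_0+\operatorname{div}f]_\sigma\le C(\|f_0\|_{p/2}+\|f\|_p),\qquad[\mathcal L\Phi]_\sigma\le C\|\Phi\|_{W^{1,\infty}}.$$

**Proposition 7.** *Let $\mathcal Lu=T$ in $\Omega\cap B_R(y)$, with $R\le1$. Put $K=[T]_\sigma$ and $X=N(u,R)+R^\sigma K$.*

*(i) Suppose $u\in H_0^1(\Omega)$ and $A$ is admissible on $\Omega\cap B_R(y)$. Then there is a null solution $h$ in $B_R(y)$ such that, for $r\le R$,*
$$N(u,r)\le CX,\qquad N(u-h,r)\le CR^\sigma(X+K).$$

*(ii) Suppose $B_R(y)\subset\Omega$, $u\in H^1(B_R(y))$, and $A$ has (H) in $B_R(y)$. Then, with $\beta=\frac12\min(\alpha,\sigma)$ and $r\le R$,*
$$N(u,r)\le CX,\qquad E(u,r)\le C(r/R)^\beta X.$$

*In both cases $|u(y)|\le CX$ if $y$ is a Lebesgue point.*

*Proof.* (i) Put $r_j=2^{-j}R$, $N_j=N(u,r_j)$ and $e_j=r_j^\sigma(N_j+K)$. Note that $e_{j+1}\le Ce_j$. Let $z_j\in H^1_0(\Omega\cap B_{r_j})$ satisfy $\mathfrak a(z_j,\cdot)=\mathfrak a(u,\cdot)$ on that space. By (11), $N(z_j,r_j)\le Ce_j$.

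The function $h=u-z_0$ is a null solution in $B_R$, and $z_j-z_{j+1}$ is a null solution in $B_{r_{j+1}}$. For $k\ge1$ write
$$u-h=\sum_{j=0}^{k-2}(z_j-z_{j+1})+z_{k-1}. \tag{12}$$
Proposition 6 gives $N(u-h,r_k)\le C\sum_{j<k}e_j$ and $N(h,r_k)\le CX$. Hence
$$N_k\le CX+C\sum_{j<k}r_j^\sigma N_j .$$
Since $\sum r_j^\sigma\le C$, the discrete Gronwall inequality gives $N_k\le CX$. Then $\sum e_j\le CR^\sigma(X+K)$, which proves (i).

(ii) By (H) and (F3), every $H^1$ solution of $\operatorname{div}A\nabla h=0$ in $B_s$ satisfies $N(h,r)\le CN(h,s)$ for $r\le s$. The same argument therefore gives $N_k\le CX$, and so $e_j\le C2^{-j\sigma}X$. Applying (H) to $h$ and to the differences in (12) gives
$$E(u,r_k)\le CX\sum_{j\le k}2^{-\alpha(k-j)-\sigma j}\le C2^{-\beta k}X.\qquad∎$$

By (ii) and Morrey's lemma, such functions $u$ are continuous wherever (H) holds. Covering $\overline\Omega$ by finitely many balls gives the following.

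**Corollary 8.** *Assume (U) and (I), and let $A$ be admissible near each boundary point. If $[T]_\sigma<\infty$, then $\mathcal L^{-1}T\in C_b(\Omega)$ and $\|\mathcal L^{-1}T\|_\infty\le C[T]_\sigma$.*

**Proof of (2) and of sufficiency.** Let $\sigma=1-d/p$, $z=\mathcal L^{-1}T$ and $K=[T]_\sigma$. Proposition 7(i) in $B_{R_0}(x_0)$ gives $N(z,s)\le CK$ for $s\le R_0$. Apply it again in $B_s(x_0)$, and apply Proposition 6 to the resulting null solution. For $r=|x-x_0|\le s/2$ this gives
$$N(z,2r)\le CK\Big(s^\sigma+\exp\Big(-c\int_r^s\gamma_{x_0}(t)\frac{dt}t\Big)\Big).$$
Finally, Proposition 7(i) in $B_r(x)\subset B_{2r}(x_0)$ gives $|z(x)|\le C(N(z,2r)+r^\sigma K)$. Taking $T=-\mathcal L\Phi$ proves (2). Letting first $r\to0$ and then $s\to0$ shows that
$$(\mathcal L^{-1}T)(x)\to0\quad\text{as }x\to x_0 \tag{13}$$
whenever $x_0$ is Wiener regular and $[T]_\sigma<\infty$. ∎

## 5. Necessity in Theorem 2

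Suppose that $x_0=0$ is not Wiener regular, so that $\mathbb R^d\setminus\Omega$ is thin at $0$. Fix a ball $D\supset\overline\Omega$ centred at $0$. Let $\ell(|x|)$ be its Green function for $-\Delta$ with pole $0$.

For small $R$, let $V$ be the superharmonic equilibrium potential of $\overline B_{2R}\setminus\Omega$ in $D$. By the classical characterisation of thinness [AG, Chapter 7],
$$\tau:=V(0)\to0\quad\text{as }R\to0 .$$
We have
$$(V)_{B_r}\le\tau,\qquad\ell(2R)\int|\nabla V|^2\le\tau,\qquad\int\ell(|x|)|\nabla V|^2\le\tau. \tag{14}$$
The first inequality is superharmonicity. The second holds because the equilibrium measure has mass $\int|\nabla V|^2$ and is supported in $\overline B_{2R}$. The third follows from the Riesz decomposition of the nonnegative superharmonic function $V-V^2/2$, whose Riesz measure dominates $|\nabla V|^2dx$.

Assume $\tau\le1/4$ and put $Q=(2V-1)_+$. Then $Q=1$ quasi-everywhere on $\overline B_{2R}\setminus\Omega$. Also $Q$ vanishes on at least half of each ball $B_r\subset D$, so
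$$N(Q,r)\le CE(Q,r). \tag{15}$$

Fix a unit vector $e$. Let $\Phi=\zeta e$, where $\zeta\in C_c^\infty(B_{2R})$ is a cutoff with $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le C/R$. Put $z=\Phi-u_\Phi\in H^1_0(\Omega)$. We show that, for small $R$, $z$ does not tend to $0$ at the origin.

The function $(1-Q)\Phi$ vanishes quasi-everywhere outside $\Omega$, so it belongs to $H^1_0(\Omega)$. Hence $\Phi-z=Q\Phi-\mathcal L^{-1}\mathcal L(Q\Phi)$. By (14) and (15),
$$\|\nabla(\Phi-z)\|_2^2\le C\|\nabla(Q\Phi)\|_2^2\le C\tau/\ell(2R).$$
Every $v\in H^1_0(D)$ satisfies $N(v,R)^2\le C\ell(2R)\|\nabla v\|_2^2$. Indeed, both $R^{2-d}$ and the Green energy of normalised Lebesgue measure on $B_R$ are at most $C\ell(2R)$. Thus $N(z-e,R)\le C\sqrt\tau$.

In $\Omega\cap B_R$ we have $\mathcal Lz=\mathcal Le$. Proposition 7(i) gives a null solution $h$ in $B_R$ with
$$N(z-h,r)\le CR^\sigma\quad(r\le R),\qquad N(h-e,R)\le\epsilon:=C(\sqrt\tau+R^\sigma). \tag{16}$$

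Now rescale $B_R$ to $B_2$, and use $G,w,\eta$ as in Proposition 6. By (10) and (14),
$$\int_{B_1}w|\nabla h|^2\le C,\qquad\int_{B_2}w|\nabla Q|^2\le C\tau.$$
By (4), and by (9) applied to $h-e$,
$$\langle(h-e)_{B_\rho},e\rangle=\mathfrak a(\eta(h-e),Ge)=\mathfrak a(h,\eta Ge)+O(\epsilon).$$
Since $(1-Q)\eta Ge\in H_0^1(\Omega\cap B_1)$, we have $\mathfrak a(h,\eta Ge)=\mathfrak a(h,Q\eta Ge)$. By (G3) and (G4), and then (15), (3) and Cauchy–Schwarz,
$$|\mathfrak a(h,Q\eta Ge)|\le C\int_{B_1}w|\nabla h||\nabla Q|+C\sum_{r\in\mathcal D,\,r\le1}E(h,r)N(Q,2r)\le C\sqrt\tau .$$
These bounds are uniform in $\rho$. Return to the original scale and fix $R$ small. With (16) we obtain $|(z)_{B_r}|\ge1/2$ for all $r=2^{-j}R$, $j\ge2$. Since $z=0$ outside $\Omega$, it does not tend to $0$ at the origin from within $\Omega$. This completes the proof of Theorem 2. ∎

## 6. Continuous data: proof of Theorem 1

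By scaling, assume $\operatorname{diam}\Omega\le1/2$. Condition (D) forces $\omega(0+)=0$, so $A$ is admissible near $\partial\Omega$.

For $y\in\Omega$ let $B=B_{\delta(y)/2}(y)$. Define the real function $g=g_y\in H_0^1(\Omega)$ by
$$\int a\nabla h\cdot\nabla g=(h)_B\qquad(h\in H^1_0(\Omega;\mathbb R)). \tag{17}$$
It is continuous in $\Omega$, positive on the component containing $y$, and zero on the other components.

Stampacchia's bound [GT, Theorem 8.16] states that $\|h\|_\infty\le C(\|f_0\|_{p/2}+\|f\|_p)$ if $h\in H^1_0(\Omega)$ and $-\operatorname{div}a\nabla h=f_0+\operatorname{div}f$. By duality, uniformly in $y$,
$$\|g\|_{(p/2)'}+\|\nabla g\|_{p'}\le C. \tag{18}$$
Put $d\mu=1_{\{g>0\}}\,g^{-1}|\nabla g|^2dx$.

**Lemma 9.** *For every nondecreasing $f\ge0$ we have $\int f(\delta)\,d\mu\le C\int_0^1f(s)\,ds/s$, uniformly in $y$.*

*Proof.* By the layer-cake formula it suffices to show $\mu(\{\delta>s\})\le C\log(1/s)$ for $s\le1/2$.

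Let $\delta(x)>s$. If $B$ meets $B_{s/4}(x)$, then $\delta(y)\ge s/2$. So the source of $g$ is at most $Cs^{-d}$ on $B_{s/4}(x)$. The local sup bound and (18) give $g(x)\le t_s:=Cs^{-d}$.

Testing (17) with $\log\big(\min(\max(g,s^2),t_s)/s^2\big)$ gives
$$\lambda\,\mu(\{s^2<g\le t_s\})\le\log(t_s/s^2)\le C\log(1/s).$$

Next let $\zeta=\min(1,(2\delta/s-1)_+)$. Test (17) with $\zeta^2/(g+\epsilon)$, use that the right side is nonnegative, and let $\epsilon\to0$. This gives
$$\int_{\{g>0\}}\zeta^2g^{-2}|\nabla g|^2\le C\int|\nabla\zeta|^2\le Cs^{-2}.$$
Hence $\mu(\{\delta>s,\ g\le s^2\})\le C$. ∎

For measurable $U\subset\Omega$, let $\mathcal L_U$ have the coefficients of $\mathcal L$ on $U$, and those of $-\operatorname{div}A^0\nabla$ elsewhere.

**Lemma 10.** *There are $t,C>0$ such that the following holds for all measurable $U\subset\{\delta<t\}$. If $u=\Phi+z$ is a solution for $\mathcal L_U$, with $\Phi\in C(\overline\Omega)$ and $z\in H^1_0(\Omega)\cap L^\infty$, then*
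$$\|u\|_\infty\le C\|\Phi\|_{C(\partial\Omega)}. \tag{19}$$
*Moreover, $\mathcal L_U$ satisfies (U).*

*Proof.* Take $t$ with $\omega(t)\le\varepsilon_0$. The leading coefficient of $\mathcal L_U$ is then admissible on all of $\Omega$. Put $M=\|u\|_\infty$ and
$$\epsilon(t)=\sup_y\Big\{\int_{\{\delta<t\}}\omega(\delta)^2d\mu+\int_{\{\delta<t\}}\big(|b||\nabla g|+(|b|^2+|\mathbf c|^2+|c_0|)g\big)\Big\}.$$
Then $\epsilon(t)\to0$ as $t\to0$. For the first integral, use Lemma 9 with $f(s)=\omega(\min(s,t))^2$, condition (D) and dominated convergence. For the second, use (18) and Hölder's inequality.

For real $\psi\in C_c^\infty(\Omega)$, testing the equation with $\psi^2u$ gives $\|\psi\nabla u\|_2\le CM\|\nabla\psi\|_2$. By density, both this bound and the tested identity extend to all real $\psi\in H^1_0(\Omega)$. For such $\psi$ it also follows that $\psi|u|^2\in H^1_0(\Omega)$.

Fix $y$. For $s>0$ take
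$$\psi=(\sqrt g-\sqrt s)_+,\qquad\vartheta=(1-\sqrt{s/g})_+,$$
with $\vartheta=0$ where $g=0$. Both functions lie in $H^1_0(\Omega)$, and
$$\psi^2\le g,\qquad2\psi\nabla\psi=\vartheta\nabla g,\qquad4|\nabla\psi|^2dx\le d\mu .$$
In the tested identity, the real part of the cross term coming from $A^0$ is $\frac12\int\vartheta\,a\nabla|u|^2\cdot\nabla g$. The cross term coming from $A-A^0$ has modulus at most $2M\int_U\omega(\delta)|\nabla\psi|\,\psi|\nabla u|$. Apply Young's inequality to this term and to the lower-order terms, and absorb $\int\psi^2|\nabla u|^2$ by ellipticity. We obtain
$$\int\vartheta\,a\nabla|u|^2\cdot\nabla g\le C\epsilon(t)M^2. \tag{20}$$

Define the positive measure
$$d\nu_s=a\nabla\vartheta\cdot\nabla g\,dx=\tfrac12\sqrt s\,g^{-3/2}1_{\{g>s\}}\,a\nabla g\cdot\nabla g\,dx.$$
For $h\in\{1,|z|^2,|u|^2\}$, testing (17) with $\vartheta h$ gives
$$(\vartheta h)_B=\int\vartheta\,a\nabla h\cdot\nabla g+\int h\,d\nu_s. \tag{21}$$
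Taking $h=1$ shows $\nu_s(\Omega)\le1$. On a compact subset of $\Omega$ the positive values of $g$ are bounded below, so its $\nu_s$-measure tends to $0$ as $s\to0$. Therefore
$$\limsup_{s\to0}\int|\Phi|^2d\nu_s\le\|\Phi\|^2_{C(\partial\Omega)}.$$
For $h=|z|^2\in H^1_0(\Omega)$, dominated convergence in (21), together with (17), gives $\int|z|^2d\nu_s\to0$. Finally take $h=|u|^2\le2|\Phi|^2+2|z|^2$ and use (20). This yields
$$(|u|^2)_B\le C\epsilon(t)M^2+2\|\Phi\|^2_{C(\partial\Omega)}.$$

By (F1), (F4) and Proposition 7(ii), $|u(y)|^2\le C(|u|^2)_B$, with $C$ independent of $y$, $t$ and $U$. Take the supremum over $y$ and choose $t$ small. This proves (19).

An element of the kernel of $\mathcal L_U$ in $H_0^1(\Omega)$ is bounded by Proposition 7(i). It therefore vanishes, by (19) with $\Phi=0$. ∎

**Lemma 11.** *Let $\mathcal L_1$ and $\mathcal L_2$ satisfy (U), (I) and (D), and suppose their coefficients agree outside a compact subset of $\Omega$. For each bounded $\mathcal L_1$-solution $u_1$ there is a unique $\mathcal L_2$-solution $u_2\in u_1+H^1_0(\Omega)$. It satisfies $\|u_2\|_\infty\le C\|u_1\|_\infty$.*

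*Proof.* Put $T=(\mathcal L_2-\mathcal L_1)u_1$. On small balls meeting the compact set, (F4) and Proposition 7(ii) give
$$N(u_1,r)\le C\|u_1\|_\infty,\qquad E(u_1,r)\le Cr^\beta\|u_1\|_\infty.$$
By (11), and a partition of unity for larger balls, $[T]_\beta\le C\|u_1\|_\infty$. Take $u_2=u_1-\mathcal L_2^{-1}T$ and apply Corollary 8. Uniqueness follows from (U). ∎

**Proof of Theorem 1.** Let $t$ be as in Lemma 10 and put $\mathcal L'=\mathcal L_{\{\delta<t\}}$.

*Step 1: (19) holds for $\mathcal L$.* Let $u=\Phi+z$ be an $\mathcal L$-solution, with $\Phi$ and $z$ as in Lemma 10. Lemma 11 gives a bounded $\mathcal L'$-solution $u'\in u+H^1_0(\Omega)$, and (19) applies to $u'$. Lemma 11 in the opposite direction gives $\|u\|_\infty\le C\|u'\|_\infty$.

*Step 2: $u_\Phi$ is bounded for $\Phi\in H^1(\Omega)\cap C(\overline\Omega)$.* The solution in $\Phi+H_0^1(\Omega)$ for the real operator $\mathcal L_\emptyset$ is bounded by the maximum principle. By Lemma 11, so is the solution $u_n\in\Phi+H_0^1(\Omega)$ for $\mathcal L_n=\mathcal L_{\{1/n<\delta<t\}}$. By Lemma 10, the $u_n$ are uniformly bounded.

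Now $\mathcal L_n\to\mathcal L'$ in norm as maps $H^1_0\to H^{-1}$, and $\mathcal L_n\Phi\to\mathcal L'\Phi$ in $H^{-1}$. So $u_n$ converges in $H^1$ to the solution for $\mathcal L'$, which is therefore bounded. Lemma 11 shows that $u_\Phi$ is bounded.

*Step 3: conclusion.* By Steps 1 and 2, $\|u_\Phi\|_\infty\le C\|\Phi\|_{C(\partial\Omega)}$. Restrictions of Lipschitz functions are dense in $C(\partial\Omega)$, so $P$ exists and is unique. By (F4), uniform limits of solutions are solutions.

If $u$ is a classical solution, apply Step 1 to $u-u_\Phi=(u-\Phi)+(\Phi-u_\Phi)$. This gives $\|u-u_\Phi\|_\infty\le C\|u-\Phi\|_{C(\partial\Omega)}$. Hence $u=P(u|_{\partial\Omega})$, which proves part 1.

Part 2 follows from Theorem 2 by uniform approximation. For part 3 take $u=P\varphi+\mathcal L^{-1}(f_0+\operatorname{div}f)$, and use Corollary 8 and (13). Uniqueness follows from part 1. ∎

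## 7. Sharpness: proof of Theorem 3

### 7.1 The angle $\pi/4$

Put $q=e^{2i\theta}$. We construct a scalar coefficient $a$ with values $1$ and $q$, and then take $A=e^{-i\theta}aI$. Let $\mathbb D$ be the unit disc.

**Adding one hole.** Suppose that finitely many disjoint closed discs, none containing $0$, have been removed from $\mathbb D$, and that $a=1$ near $0$. Let $v\in H^1(\mathbb D)$ equal $1$ on $\partial\mathbb D$, vanish on the holes, and solve $\operatorname{div}a\nabla v=0$ elsewhere. Fix $s\in(0,1]$. Fix also $\varrho$ such that $\overline B_{2\varrho}\subset\mathbb D$ meets no hole and $a=1$ on it.

For small $r$ put $t=\log(1/r)$ and $x_r=(3r,0)$. Change the coefficient to $q$ on $B_r(x_r)$, and remove the closed disc of radius $r^{1+1/s}$ centred at $x_r$. Call the new coefficient $a_r$ and the new solution $v_r$. We claim that, as $r\to0$,
$$v_r\to v\ \text{ in }H^1(\mathbb D),\qquad v_r(0)\to\frac{v(0)}{1+sq}. \tag{22}$$

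Let $\psi$ be the continuous function of $\tau=|x-x_r|$ that vanishes for $\tau\ge\varrho$, is constant on the new hole, and satisfies $a_r\psi'(\tau)=-1/\tau$ in between. Its value on the hole is
$$\psi_*=\log(\varrho/r)+t/(sq).$$
Since $q\notin\mathbb R$, $|\psi_*|$ is comparable to $t$. Let $\chi$ be a standard cutoff that equals $1$ on $B_r(x_r)$ and is supported in $B_{2r}(x_r)$. The function
$$\tilde v=v-\chi\,(v-v(0))-v(0)\,\psi/\psi_*$$
has the same boundary values as $v_r$.

For $\phi\in H^1_0(\mathbb D)$ vanishing on all holes, $\int a_r\nabla\psi\cdot\nabla\phi$ equals $-2\pi$ times the mean of $\phi$ over $\partial B_\varrho(x_r)$. It is therefore $O(\|\nabla\phi\|_2)$. Since $v$ is smooth near $0$, it follows that
$$\Big|\int a_r\nabla\tilde v\cdot\nabla\phi\Big|\le C(r+1/t)\|\nabla\phi\|_2 .$$
By coercivity, $\|\nabla(v_r-\tilde v)\|_2=O(1/t)$. Also $\|\nabla(\tilde v-v)\|_2=O(t^{-1/2})$. This gives the first limit in (22).

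Both $v_r$ and $\tilde v$ are harmonic in $B_r(0)$, and $|(\phi)_{B_r}|\le C\sqrt t\,\|\nabla\phi\|_2$ for $\phi\in H^1_0(\mathbb D)$. Hence $v_r(0)-\tilde v(0)\to0$. Finally,
$$\tilde v(0)=v(0)\Big(1-\frac{\log(\varrho/3r)}{\psi_*}\Big)\to\frac{v(0)}{1+sq}.$$
This proves (22).

**Iteration.** If $\theta=\pi/4$, take $s_k=1/k$. If $\theta>\pi/4$, take $s_k=-\cos2\theta$, so that $|1+s_kq|^2=1-s_k^2<1$. Put $M_k=\prod_{j\le k}|1+s_jq|^{-1}$. In both cases $\sum s_k=\infty$ and $M_*=\inf_kM_k>0$. In the second case $M_k\to\infty$.

Start with no holes, $a=1$, $u_0=1$ and $r_0=1/10$. Add holes with parameters $s_k,r_k$, and call the resulting solutions $u_k$. By (22) we can choose $r_k<r_{k-1}^2$ so that
$$|u_k(0)|>M_k/2,\qquad\|u_k-u_{k-1}\|_{H^1}\le2^{-k-2}r_{k-1}M_* .$$

Let $\Omega$ be $\mathbb D$ with all the holes and the origin removed, and let $a$ be the limiting coefficient. Let $\Phi$ be smooth, equal to $0$ on $B_{1/2}$ and to $1$ near $\partial\mathbb D$. The limit $u=\lim u_k$ solves the equation in $\Omega$. Moreover $u-\Phi\in H^1_0(\Omega)$, because a point has zero capacity. So $u=u_\Phi$.

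Since $u_k$ is harmonic in $B_{r_k}$ and $\|u-u_k\|_2\le r_kM_*/4$, we have
$$|(u)_{B_{r_k}}|\ge M_k/4 .$$
Thus $u$ does not tend to $\Phi(0)=0$ at the origin, and $u$ is unbounded if $\theta>\pi/4$.

It remains to check Wiener regularity, which is clear except at $0$. For $4r_k\le\tau\le\sqrt{r_k}$, compare with the capacity of the $k$-th hole in the concentric disc of radius $1$. This gives
$$\gamma_0(\tau)\ge\frac{2\pi}{(1+1/s_k)\log(1/r_k)} .$$
These intervals are disjoint. For large $k$, the $k$-th one contributes at least $s_k$ to the Wiener integral, which therefore diverges. ∎

### 7.2 The square-Dini condition

Use the conformal coordinates $e^{ix-y}$ on $\mathbb D\setminus\{0\}$, with $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and $y>0$. This change of variables conjugates $A$ by rotations, so it preserves $|A-I|$.

**The coefficient.** Put $\epsilon_n=c\,\omega(4^{-n})$ with $c$ small. Then $\sum\epsilon_n^2=\infty$, and $\epsilon_j\le2^{n-j}\epsilon_n$ for $j\le n$. Define the complex Riesz products
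$$\Pi_n(x)=\prod_{j=1}^n(1+i\epsilon_j\cos4^jx).$$
Each factor has modulus at least $1$. Leibniz's rule therefore gives $|\Pi_{n-1}^{(k)}|\le(4^n/3)^k|\Pi_{n-1}|$. Consequently
$$J_n=\frac12\sum_\pm e^{\pm i4^nx}\sum_{k\ge0}\frac{(-1)^k\Pi_{n-1}^{(k)}}{(\pm i4^n)^{k+1}}$$
is periodic and satisfies $J_n'=\Pi_{n-1}\cos4^nx$ and $|J_n|\le\frac32\,4^{-n}|\Pi_{n-1}|$.

Take a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/3]$ and $0$ on $[2/3,\infty)$. On the layer $4^{-n-1}\le y\le4^{-n}$, $n\ge1$, put
$$Y=\Pi_{n-1}(x)\big(1+i\epsilon_n\chi(4^ny)\cos4^nx\big),\qquad X=-i\epsilon_n4^n\chi'(4^ny)J_n(x).$$
For $y\ge1/4$ put $Y=1$ and $X=0$. The field $V=(X,Y)$ is smooth and divergence free. On the $n$-th layer,
$$|X|+y|\nabla Y|\le C\epsilon_n|Y|,\qquad1\le|Y|\le2^{n/2}.$$
Here we used $\sum_{j\le n}\epsilon_j4^{j-n}\le2\epsilon_n$.

Thus $g=yY$ satisfies $|V-\nabla g|\le C\epsilon_n|\nabla g|$ on that layer, and $\nabla g\ne0$. Define
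$$A^T=I+\frac{(V-\nabla g)\,\overline{\nabla g}^{\,T}}{|\nabla g|^2},$$
so that $A^T\nabla g=V$. The coefficient $A$ is smooth and equals $I$ for $y\ge1/4$. On the $n$-th layer $\delta\ge4^{-n}/8$, so $\omega(4^{-n})\le\sqrt8\,\omega(\delta)$. For small $c$ we get $|A-I|\le\min(\omega(\delta),\frac12)$. In particular, (b) holds with $\theta=\pi/6$.

**A representation formula.** Let $\varphi$ be a trigonometric polynomial, and let $u\in H^1(\mathbb D)$ be the solution with trace $\varphi$. It is classical by Theorem 2.

Put $S=\mathbb T\times(0,1)$. Then $V,\nabla g\in L^2(S)$, and $g\to0$ uniformly as $y\to0$. So $g$, continued by $1$ for $y\ge1$, belongs to $H^1_0(\mathbb D)$. Testing the equation with it gives
$$0=\int_S\nabla u\cdot V=\int_S\nabla(u-\varphi)\cdot V+\int_S\nabla\varphi\cdot V.$$
Since $u-\varphi$ has zero trace at $y=0$, the first term on the right equals $\int_{\mathbb T}(u(x,1)-\varphi)\,dx$. The second equals $\lim_k\int_{\mathbb T}\varphi\,(1-\Pi_k)\,dx$. By the mean value property, the value of $u$ at the centre of the disc is
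$$u(0)=\lim_{k\to\infty}\frac1{2\pi}\int_{\mathbb T}\varphi\,\Pi_k\,dx .$$

**Failure of the estimate.** Take $\varphi_n=\prod_{j\le n}(1-\frac i2\epsilon_j\cos4^jx)$, with solution $u_n$. A finite sum $\sum k_j4^j$ with integers $|k_j|\le2$ vanishes only if all $k_j=0$. So the mean of $\varphi_n\Pi_k$ is the product, over $j$, of the means of the factors with index $j$. This gives
$$u_n(0)=\prod_{j\le n}(1+\epsilon_j^2/4),\qquad\|\varphi_n\|_\infty\le\prod_{j\le n}(1+\epsilon_j^2/4)^{1/2}.$$
Hence $|u_n(0)|/\|\varphi_n\|_\infty\to\infty$.

By (F4), the classical solutions form a closed subspace of $C(\overline{\mathbb D})$. If restriction to $\partial\mathbb D$ were a bijection from this space onto $C(\partial\mathbb D)$, its inverse would be bounded by the open mapping theorem. The sequence $u_n$ rules this out. ∎
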